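\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{euscript}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{Prop}{Proposition}[section]
\newtheorem{Thm}[Prop]{Theorem}
\newtheorem{Lemma}[Prop]{Lemma}
\newtheorem{Cor}[Prop]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\HZ}{\mathrm{H}\mathbb{Z}}
\newcommand{\Lt}{\mathrm{L}}
\newcommand{\Ls}{\mathrm{L}^{\mathrm{s}}}
\newcommand{\Lq}{\mathrm{L}^{\mathrm{q}}}
\newcommand{\Lgs}{\mathrm{L}^{\mathrm{gs}}}
\newcommand{\Lgq}{\mathrm{L}^{\mathrm{gq}}}
\newcommand{\LR}{\mathrm{L}(\mathbb{R})}
\newcommand{\lR}{\ell(\mathbb{R})}
\newcommand{\LLL}{\mathscr{L}}
\newcommand{\QF}{\mathcal{Q}}
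\newcommand{\Qs}{\mathcal{Q}^{\mathrm{s}}}
\newcommand{\Qq}{\mathcal{Q}^{\mathrm{q}}}
\newcommand{\Dp}{\mathscr{D}^{\mathrm{perf}}}
\newcommand{\Tors}{\mathscr{T}}
\newcommand{\Pn}{\mathrm{Pn}}
\newcommand{\Gl}{\mathrm{Gl}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\Bil}{\mathrm{Bil}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\hC}{\mathrm{hC}_2}
\newcommand{\lto}{\longrightarrow}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\cofib}{cofib}

\begin{document}

\title{On L-spectra of the integers and the lattice $D_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hebestreit, Land and Nikolaus that the quadratic and symmetric L-spectra of the integers are Anderson dual as modules. Its main step is to recognise the product of the de Rham and Arf classes as the boundary of the root lattice $D_4$, by means of a symmetry of order three. We also obtain their splittings over the L-theory of the real numbers, and the corresponding results for genuine L-spectra.
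\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note gives short proofs of the two main results of Hebestreit, Land and Nikolaus \cite{HLN} on L-spectra of the integers. The first concerns the quadratic and symmetric spectra of surgery theory, the second their genuine counterparts from hermitian K-theory.

\subsection{The classical variants}
The spectrum $\Lq(\Z)$ represents the homology theory that appears in the topological surgery sequence. It is a module over the $\E_\infty$-ring $\Ls(\Z)$, which in turn maps to $\LR$. The homotopy groups of all three have long been known. The following result describes the spectra themselves.

\begin{introthm}[Hebestreit--Land--Nikolaus]\label{thmA}
The $\Ls(\Z)$-modules $\Ls(\Z)$ and $\Lq(\Z)$ are Anderson duals of one another. The ring map $\Ls(\Z)\to\LR$ has a canonical $\E_1$-section, and for the resulting module structures there are canonical $\LR$-linear equivalences
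\[
\Ls(\Z)\simeq \LR\oplus(\LR/2)[1],\qquad \Lq(\Z)\simeq \LR\oplus(\LR/2)[-2].
\]
The spectrum underlying $\LR/2$ is $\bigoplus_{k\in\Z}\HZ/2[4k]$.
\end{introthm}

Let us compare the two proofs.
\begin{enumerate}
\item One eighth of the signature defines a map $\lambda$ from $\Lq(\Z)$ to the Anderson dual of the sphere. The duality comes down to showing that $e\lambda\neq0$, where $e\in\Ls_1(\Z)$ is the de Rham class. In \cite{HLN} this is reduced to a relation $ef=4$ in normal L-theory, by comparing the cofibres of $e$ on three L-spectra. That relation is proved in an appendix, by an argument of Ranicki and Weiss: one extracts a linking form from a chain complex by an explicit formula and evaluates its Brown--Kervaire invariant.

\item We show instead that the product of the complexes representing $e$ and the Arf class is the boundary of the lattice $D_4$. Both are quadratic structures on $(\Z/2)^2$ invariant under an automorphism of order three, and there is only one non-zero such structure. Then $e\lambda\neq0$ because $D_4$ has signature $4$, which is not divisible by $8$. Normal L-theory, the passage from complexes to linking forms and Gauss sums all drop out.

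\item The section is built from an $\E_2$-map $\HZ_{(2)}\to\Ls(\Z)_{(2)}$. In \cite{HLN} this comes from the Hopkins--Mahowald theorem and the $\E_\infty$-orientation $\mathrm{MSO}\to\Ls(\Z)$ of Laures and McClure \cite{LM}. We keep the former and replace the latter by the rank one form $\langle-1\rangle$. The resulting map is the same. The short steps from there to the section and the two splittings are essentially those of \cite[Sections 4 and 5]{HLN}, and we include them in full.
\end{enumerate}

The interaction of the de Rham and Arf invariants with the signature goes back to the product formula of Morgan and Sullivan \cite{MS}. The relation $ef=4$ is recorded by Taylor and Williams \cite{TW}, who also split L-spectra $2$-locally. From \cite{HLN} we take the ideas of working with the cofibre of $e$ and of regarding the product as a torsion complex. The appendix of that paper mentions the possibility of finding a quadratic null-bordism of the product, but sets it aside as difficult; $D_4$ is such a null-bordism. The discriminant group and the triality symmetry of $D_4$ are classical, see \cite[Chapter 4]{CS}.

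\subsection{The genuine variants}
The symmetrisation map factors through the genuine L-spectra of \cite{CDHII,CDHIII} as
\[
\Lq(\Z)\lto\Lgq(\Z)\lto\Lgs(\Z)\lto\Ls(\Z).
\]
Put $\lR=\tau_{\geq0}\LR$, and let $\LR/(\lR,2)$ be the cofibre of $\lR/2\to\LR/2$.

\begin{introthm}[Hebestreit--Land--Nikolaus]\label{thmB}
The $\Lgs(\Z)$-modules $\Lgs(\Z)$ and $\Lgq(\Z)$ are Anderson duals of one another. The ring $\Lgs(\Z)$ receives a canonical $\E_1$-map from $\lR$, and as an $\lR$-module it splits as
\[
\Lgs(\Z)\simeq\LLL\oplus(\lR/2)[1]\oplus(\LR/(\lR,2))[-2],
\qquad \LLL=\LR\times_{\LR/8}\lR/8.
\]
The spectra underlying $\lR/2$ and $\LR/(\lR,2)$ are $\bigoplus_{k\geq0}\HZ/2[4k]$ and $\bigoplus_{k<0}\HZ/2[4k]$.
\end{introthm}

As in \cite{HLN}, we deduce this from Theorem~\ref{thmA}, but by different arguments.
\begin{enumerate}
\item Theorem~\ref{thmA} gives the duality in high degrees, and commutativity of the product gives it in the remaining ones. This replaces an argument through the Anderson self-duality of normal L-theory.
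\item For the splitting we write $\Lgs(\Z)$ as the pushout of a diagram which Theorem~\ref{thmA} decomposes into three summands. This replaces the construction of three projections by computations of mapping spectra.
\end{enumerate}
The body of \cite{HLN} contains further results beyond these two theorems, such as a uniqueness statement for the last splitting. We do not treat those.

\subsection*{Organisation of the paper}
Sections~\ref{secA} and~\ref{secL}, together with Theorem~\ref{genuine}, state the results we quote. Nothing proved in \cite{HLN} is assumed. Theorem~\ref{thmA} consists of Corollary~\ref{section}, Corollary~\ref{splitting} and Theorem~\ref{duality}. Theorem~\ref{thmB} consists of Theorems~\ref{gduality} and~\ref{gsplitting}.

\subsection*{Notation and Conventions}
From now on we abbreviate $\Ls(\Z)$ to $\Ls$, and likewise for the other three spectra. Modules are left modules, tensor products of complexes are derived, and uniqueness is meant up to homotopy.

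\section{Recollections on Anderson duality}\label{secA}

The Anderson dual of a spectrum $X$ is $\I(X)=\map(X,\I(\Sph))$. Here $\I(\Sph)$ is the fibre of the natural map between the spectra representing $\mathrm{Hom}(\pi_0(-),\Q)$ and $\mathrm{Hom}(\pi_0(-),\Q/\Z)$, so that $\pi_0\I(\Sph)=\Z$. We need two standard properties, see \cite{And} and \cite[Section 4.2]{DAG}.

\begin{Thm}[Anderson]\label{anderson}
\leavevmode
\begin{enumerate}
\item There are natural exact sequences
\[
0\lto\mathrm{Ext}(\pi_{-n-1}X,\Z)\lto\pi_n\I(X)\lto\mathrm{Hom}(\pi_{-n}X,\Z)\lto0,
\]
in which a map $X[n]\to\I(\Sph)$ is sent to its effect on $\pi_0$.
\item If each $\pi_nX$ is finitely generated, the biduality map $X\to\I(\I(X))$ is an equivalence.
\end{enumerate}
\end{Thm}

If $X$ is a module over an $\E_\infty$-ring $A$, then so is $\I(X)$, and the biduality map is $A$-linear. For $X$ as in (2), an $A$-linear equivalence $A\simeq\I(X)$ therefore yields an $A$-linear equivalence $\I(A)\simeq X$.

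\section{Recollections on L-theory}\label{secL}

We use the framework of \cite{Lur,CDHI,CDHII}. A Poincar\'e $\infty$-category $(\mathscr C,\QF)$ has a space $\Pn(\mathscr C,\QF)$ of Poincar\'e objects, that is, of objects $C$ with a non-degenerate form in $\Omega^\infty\QF(C)$. It also has an L-spectrum, whose $n$-th homotopy group is the cobordism group of Poincar\'e objects for $\QF[-n]$. The spectra $\Ls$ and $\Lq$ belong to $\Dp(\Z)$ with
\[
\Qs(C)=\map_\Z(C\otimes C,\Z)^{\hC}\quad\text{and}\quad\Qq(C)=\map_\Z(C\otimes C,\Z)_{\hC}.
\]
The functor $\Lt$ and the transformation $\Pn\Rightarrow\Omega^\infty\Lt$ are lax symmetric monoidal, and the products on L-groups are given by tensor products of Poincar\'e objects \cite{CDHIV}. Together with \cite[Section 5.4]{CDHI}, this provides the ring and module structures in Theorems~\ref{thmA} and~\ref{thmB} and makes the symmetrisation map $\Lq\to\Ls$ linear over $\Ls$.

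The following calculation is classical, see \cite[Section 4.3]{Ran} and \cite[Lectures 13--16]{Lur}.

\begin{Thm}\label{groups}
For $n\equiv0,1,2,3 \pmod 4$, respectively,
\[
\Ls_n\cong\Z,\ \Z/2,\ 0,\ 0\qquad\text{and}\qquad\Lq_n\cong\Z,\ 0,\ \Z/2,\ 0.
\]
The group $\Ls_0$ is generated by $1$, and $\Lq_0$ by the form $E_8$ of signature $8$. There is an invertible element $x\in\Ls_4$ of signature $1$, and $\Lt_*(\R)=\Z[x^{\pm1}]$. The generator $e\in\Ls_1$ is represented by a symmetric Poincar\'e object $E$ with underlying complex $\Z/2[-1]$. The group $\Lq_{-2}$ is detected by the Arf invariant.
\end{Thm}

Let $\Tors\subset\Dp(\Z)$ be the full subcategory of rationally acyclic complexes, and write $\Ls(\Tors)$ and $\Lq(\Tors)$ for its L-spectra with respect to $\Qs$ and $\Qq$. For the localisation sequence below see \cite[Chapter 3]{Ran}, or \cite[Sections 1.4 and 4.4]{CDHII} in the present language.

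\begin{Thm}[Ranicki]\label{localisation}
There is a fibre sequence
\[
\Lq(\Tors)\lto\Lq\lto\Lt(\Q).
\]
Let $\Lambda$ be a lattice with an integral quadratic form that is non-degenerate over $\Q$. Then the boundary map $\partial\colon\Lt_0(\Q)\to\Lq_{-1}(\Tors)$ takes $[\Lambda\otimes\Q]$ to the class of the algebraic boundary $\partial\Lambda$. This is a Poincar\'e object for $\Qq[1]$, natural in isometries of $\Lambda$, whose underlying complex is $\cofib(\Lambda\to\Lambda^*)=\Lambda^*/\Lambda$.
\end{Thm}

Sign conventions for $\partial$ and for products will not matter, since the class we compute with them is killed by $2$.

Lastly, let $S^3\langle3\rangle$ be the $3$-connected cover of $S^3$. For an $\E_\infty$-ring $A$ consider the composite
\[
\theta_A\colon S^3\langle3\rangle\lto S^3\xrightarrow{\ -1\ }\B^3\Gl_1(A),
\]
whose second map represents $-1\in(\pi_0A)^\times=\pi_3\B^3\Gl_1(A)$.

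\begin{Thm}[Hopkins--Mahowald]\label{HM}
The Thom spectrum of $\Omega^2\theta_{\Sph_{(2)}}$ is the $\E_2$-ring $\HZ_{(2)}$. Hence for a $2$-local $\E_\infty$-ring $A$, the space of $\E_2$-ring maps $\HZ_{(2)}\to A$ is the space of pointed null-homotopies of $\theta_A$.
\end{Thm}

For the first statement see \cite{Mah} and \cite[Section 5]{AB}. The second is the universal property of Thom ring spectra \cite[Section 3]{AB}.

\section{The homotopy type of $\Ls(\Z)$}\label{secS}

\begin{Prop}\label{HZ}
There is a unique $\E_2$-ring map $\HZ_{(2)}\to\Ls_{(2)}$.
\end{Prop}

\begin{proof}
Put $A=\Ls_{(2)}$. The forgetful map $\Pn(\Dp(\Z),\Qs)\to\Dp(\Z)^{\simeq}$ is an $\E_\infty$-map for the tensor products. Since $\Omega^\infty\Qs(\Z)=\Z$ is discrete, its fibre over the unit $\Z$ is the discrete group $\{\langle1\rangle,\langle-1\rangle\}$. So $\Pn\Rightarrow\Omega^\infty\Lt$ gives an $\E_\infty$-map $\Z/2\to\Gl_1(A)$ taking the generator to $[\langle-1\rangle]=-1$. Delooping three times, we see that $\theta_A$ factors through $\mathrm K(\Z/2,3)$. As its source is $3$-connected, $\theta_A$ is null, and Theorem~\ref{HM} gives the map.

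The obstructions to a homotopy between two null-homotopies of $\theta_A$ lie in the groups $\mathrm H^n(S^3\langle3\rangle;\pi_{n-2}A)$ with $n\geq4$. The reduced homology of $S^3\langle3\rangle$ is $\Z/k$ in degree $2k>0$ and zero otherwise. These groups therefore vanish for $n\equiv2,3\pmod4$, because $A$ is $2$-local. For $n\equiv0,1\pmod 4$ they vanish because $\pi_{n-2}A=0$.
\end{proof}

\begin{Cor}\label{section}
The map $\Ls\to\LR$ has a unique $\E_1$-section whose $2$-localisation is a section of $\HZ_{(2)}$-algebras.
\end{Cor}

\begin{proof}
The fibre of $\Ls\to\LR$ has $2$-torsion homotopy groups, so $\Ls$ is the pullback of rings $\LR\times_{\LR_{(2)}}\Ls_{(2)}$. Sections of $\Ls\to\LR$ are thus the same as sections of $\Ls_{(2)}\to\LR_{(2)}$, which Proposition~\ref{HZ} makes a map of $\E_1$-$\HZ_{(2)}$-algebras. The free such algebra on an invertible class $t$ of degree $4$ has homotopy ring $\Z_{(2)}[t^{\pm1}]$, see \cite[Section 7.2.3]{HA} for the localisation. So $t\mapsto x$ identifies it with $\LR_{(2)}$. An algebra section is therefore a lift of $x$ to $\Omega^{\infty+4}\Ls_{(2)}$, and by Theorem~\ref{groups} there is a unique one.
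\end{proof}

This is the property that characterises the section in \cite{HLN}. We use the section to regard $\Ls$-modules as $\LR$-modules. For any $\LR$-module $M$, homotopy classes of linear maps out of $(\LR/2)[k]$ sit in an exact sequence
\begin{equation}\label{moore}
\pi_{k+1}M\lto\pi_0\map_{\LR}\big((\LR/2)[k],M\big)\lto\pi_kM\xrightarrow{\ 2\ }\pi_kM.
\end{equation}
This lets us split $\Ls$ and $\Lq$ at the same time. Write $g$ for the generator of $\Lq_{-2}$.

\begin{Cor}\label{splitting}
There are unique $\LR$-linear maps
\[
\LR\oplus(\LR/2)[1]\lto\Ls\quad\text{and}\quad\LR\oplus(\LR/2)[-2]\lto\Lq
\]
taking the generators of the summands to $1,e$ and to $E_8,g$, respectively. Both are equivalences. As a spectrum, $\LR/2\simeq\bigoplus_{k\in\Z}\HZ/2[4k]$.
\end{Cor}

\begin{proof}
By \eqref{moore} the maps exist since $2e=0$ and $2g=0$, and they are unique since $\Ls_2=0$ and $\Lq_{-1}=0$. They commute with the invertible element $x$, so Theorem~\ref{groups} shows that they are bijective on all homotopy groups. Finally, $\LR/2\simeq\LR_{(2)}/2$ is an $\HZ_{(2)}$-module, and hence the sum of the Eilenberg--Mac Lane spectra of its homotopy groups.
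\end{proof}

\section{The homotopy type of $\Lq(\Z)$}\label{secQ}

Of Theorem~\ref{thmA} only the duality remains. Its proof is independent of the previous section.

Let $P=\langle p_1,p_2,p_3\mid p_1+p_2+p_3=0\rangle$, a free abelian group of rank two, and let $\rho$ be its automorphism $p_i\mapsto p_{i+1}$, with indices taken modulo $3$. Write $\Bil(P)$ for the group of bilinear forms on $P$. The $\rho$-invariant forms are given by the circulant $3\times3$-matrices with vanishing row sums. They are thus the forms $b_{s,t}$ with $s,t\in\Z$ and
\[
b_{s,t}(p_i,p_{i+1})=s,\qquad b_{s,t}(p_{i+1},p_i)=t,\qquad b_{s,t}(p_i,p_i)=-s-t.
\]
Transposition exchanges $s$ and $t$, so $\Bil(P)^\rho\cong\Z[\mathrm C_2]$ as a $\mathrm C_2$-module. We regard $P/2$ as an object of $\Tors$ concentrated in degree $0$.

\begin{Lemma}\label{rigid}
The group $\pi_0\big(\Qq(P/2)[1]\big)$ has exactly one non-zero $\rho$-invariant element.
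\end{Lemma}

\begin{proof}
Let $N=\map_\Z(\Z/2\otimes\Z/2,\Z[1])$ with its flip action. From $P/2=\Z/2\otimes P$ we get
\[
\Qq(P/2)[1]\simeq(N\otimes\Bil(P))_{\hC},
\]
where $\mathrm C_2$ acts diagonally and $\rho$ acts on the second factor. Since $3$ is invertible on $N$, we may invert it in $\Bil(P)$ without changing this spectrum. The $\rho$-invariants are then split off by the $\mathrm C_2$-equivariant idempotent $(1+\rho+\rho^2)/3$. Hence
\[
\big(\pi_0(N\otimes\Bil(P))_{\hC}\big)^\rho\cong\pi_0(N\otimes\Bil(P)^\rho)_{\hC}\cong\pi_0(N\otimes\Z[\mathrm C_2])_{\hC}\cong\pi_0N.
\]
As $\Z/2\otimes\Z/2\simeq\Z/2\oplus\Z/2[1]$, the last group is $\mathrm{Ext}(\Z/2,\Z)\oplus\mathrm{Hom}(\Z/2,\Z)=\Z/2$.
\end{proof}

The subcategory $\Tors$ is a tensor ideal, so the action of $\Ls$ on $\Lq$ restricts to a pairing $\Ls(\Tors)\otimes\Lq\to\Lq(\Tors)$. The complex $E$ lies in $\Tors$, and pairing with $[E]\in\Ls_1(\Tors)$ gives a map
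\[
\bar e\colon\Lq[1]\lto\Lq(\Tors)
\]
whose composite with $\Lq(\Tors)\to\Lq$ is multiplication by $e$.

The root lattice $D_4$ is $\Z^4$ with the quadratic form
\[
a_0^2+a_1^2+a_2^2+a_3^2-a_0(a_1+a_2+a_3)=\tfrac14a_0^2+\sum_{i=1}^3\big(a_i-\tfrac12a_0\big)^2.
\]
It has signature $4$, and the cyclic permutation of $a_1,a_2,a_3$ is an isometry, called triality.

\begin{Prop}\label{D4}
We have $\bar e(g)=\partial[D_4\otimes\Q]$ in $\Lq_{-1}(\Tors)$.
\end{Prop}

\begin{proof}
We show that each side is represented by a $\rho$-invariant non-degenerate form in $\pi_0(\Qq(P/2)[1])$. Such a form is non-zero, so the two agree by Lemma~\ref{rigid}.

The form $b_{1,0}$ defines a $\rho$-invariant element of
\[
\pi_0\big(\Qq(P[1])[2]\big)=\Bil(P)/\{b+b^{\mathrm T}\mid b\in\Bil(P)\}.
\]
Its antisymmetrisation $b_{1,-1}$ is unimodular, so we obtain a Poincar\'e object $F$ with underlying complex $P[1]$. All three values $b_{1,0}(p_i,p_i)$ are odd, so $F$ has Arf invariant one and represents $g$. Thus $\bar e(g)$ is represented by $E\otimes F$. Its underlying complex is $\Z/2[-1]\otimes P[1]\simeq P/2$, and its form is $\rho$-invariant because that of $F$ is.

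The group $D_4^*/D_4$ is generated by the dual basis $w_0,\dots,w_3$, subject to the relations
\[
2w_1=2w_2=2w_3=w_0\quad\text{and}\quad w_1+w_2+w_3=2w_0.
\]
Doubling the last relation gives $3w_0=4w_0$, so $w_0=0$. Hence $p_i\mapsto w_i$ is an isomorphism $P/2\to D_4^*/D_4$, under which $\rho$ corresponds to triality. By the naturality in Theorem~\ref{localisation}, the form of $\partial D_4$ is $\rho$-invariant as well.
\end{proof}

Since $\Lq_{-1}=0$, there is a unique map $\lambda\colon\Lq\to\I(\Sph)$ inducing $\frac18\sign\colon\Lq_0\to\Z$ on $\pi_0$.

\begin{Thm}\label{duality}
The $\Ls$-linear map $\Ls\to\I(\Lq)$ taking $1$ to $\lambda$ is an equivalence. Consequently, $\I(\Ls)\simeq\Lq$ as $\Ls$-modules.
\end{Thm}

\begin{proof}
By Theorems~\ref{anderson} and~\ref{groups}, the groups $\pi_n\I(\Lq)$ for $n=0,1,2,3$ are $\Z,\Z/2,0,0$, and $\lambda$ generates the first. As $x$ is invertible, it suffices to show that $e\lambda\neq0$.

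The lift $\bar e$ induces a map of cofibre sequences
\[
\begin{tikzcd}
{\Lq[1]}\ar[r,"e"]\ar[d,"\bar e"']&\Lq\ar[r]\ar[d,equal]&\Lq/e\ar[d,"u"]\\
\Lq(\Tors)\ar[r]&\Lq\ar[r]&\Lt(\Q).
\end{tikzcd}
\]
Since $\Lq_{-1}=0$, the upper row gives an exact sequence
\[
0\lto\Lq_0\lto\pi_0(\Lq/e)\lto\Lq_{-2}\lto0.
\]
Choose a preimage $y\in\pi_0(\Lq/e)$ of $g$. Then $\partial u(y)=\bar e(g)=\partial[D_4\otimes\Q]$ by Proposition~\ref{D4}. So $u(y)$ differs from $[D_4\otimes\Q]$ by the image of an element of $\Lq_0$, and therefore
\[
\sign u(y)\equiv4\pmod8.
\]
Now suppose that $e\lambda=0$. Then $\lambda$ extends to a map $\lambda'\colon\Lq/e\to\I(\Sph)$. The homomorphisms $8\lambda'$ and ${\sign}\circ u$ from $\pi_0(\Lq/e)$ to $\Z$ agree on the subgroup $\Lq_0$ of index two, so they are equal. Thus $\sign u(y)$ is divisible by $8$, a contradiction.
\end{proof}

\section{The homotopy type of $\Lgs(\Z)$}\label{secG}

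The genuine L-spectra come from the non-abelian derived functors of symmetric and quadratic forms on projective modules \cite[Section 4.2]{CDHI}. The map $\Lgs\to\Ls$ is one of $\E_\infty$-rings, and $\Lq\to\Lgq\to\Lgs$ are maps of $\Lgs$-modules. We need the following comparison.

\begin{Thm}[{\cite{CDHIII,CDHIV}}]\label{genuine}
The maps $\Lq\to\Lgq$, $\Lq\to\Lgs$ and $\Lgs\to\Ls$ are bijective on $\pi_n$ for $n\leq1$, for $n\leq-3$ and for $n\geq-2$, respectively. Tensoring with $\Z[-2]$ induces an $\Lgs$-linear equivalence $\Lgs[4]\simeq\Lgq$.
\end{Thm}

For the third map, \cite[Theorem 6]{CDHIII} gives bijectivity for $n\geq0$ and injectivity for $n=-1$, where the target vanishes. In degree $-2$ both groups vanish, the source being the Witt group of unimodular alternating forms over $\Z$. In particular, $\Lgs_n=0$ for $-3\leq n\leq-1$.

By Theorems~\ref{anderson} and~\ref{genuine}, the map $\I(\Lgq)\to\I(\Lq)$ is bijective on $\pi_n$ for $n\geq-1$. Let $\varphi\colon\Lgs\to\I(\Lgq)$ be the $\Lgs$-linear map taking $1$ to the preimage of $\lambda$.

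\begin{Thm}\label{gduality}
The map $\varphi$ is an equivalence. Consequently, $\I(\Lgs)\simeq\Lgq$ as $\Lgs$-modules.
\end{Thm}

\begin{proof}
Let $C$ be the cofibre of $\varphi$. The square of $\Lgs$-modules
\[
\begin{tikzcd}
\Lgs\ar[r,"\varphi"]\ar[d]&\I(\Lgq)\ar[d]\\
\Ls\ar[r,"\simeq"]&\I(\Lq)
\end{tikzcd}
\]
commutes, since both composites take $1$ to $\lambda$. So $\varphi$ is bijective on $\pi_n$ for $n\geq-1$. Moreover, $\Lgs_{-2}=\Lgs_{-3}=0$, and hence also $\pi_{-2}\I(\Lgq)=\pi_{-2}\I(\Lgs[4])=0$. It follows that $\pi_nC=0$ for $n\geq-2$.

Now put $\mathrm D(X)=\I(X[4])$. Being linear, $\varphi\colon\Lgs\to\mathrm D(\Lgs)$ is adjoint to a pairing
\[
\Lgs\otimes\Lgs\xrightarrow{\ \mathrm{mult}\ }\Lgs\lto\I(\Sph)[-4],
\]
which is symmetric because $\Lgs$ is commutative. This says that $\varphi$ is homotopic to the composite of the biduality equivalence $\Lgs\to\mathrm{D}(\mathrm D(\Lgs))$ with $\mathrm D(\varphi)$. Therefore
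\[
C\simeq\cofib\mathrm D(\varphi)\simeq\mathrm D(C[-1])=\I(C[3]).
\]
By Theorem~\ref{anderson}, $\pi_nC$ thus vanishes whenever $\pi_{-n-3}C$ and $\pi_{-n-4}C$ do. This is the case for all $n\leq-3$, so $C\simeq0$.
\end{proof}

The section of Corollary~\ref{section} induces the $\E_1$-map of Theorem~\ref{thmB}, namely
\[
\lR\lto\tau_{\geq0}\Ls\simeq\tau_{\geq0}\Lgs\lto\Lgs.
\]
Since $\lR$ is connective, truncations of $\lR$-modules are again $\lR$-modules.

\begin{Thm}\label{gsplitting}
There is an $\lR$-linear equivalence
\[
\Lgs\simeq\LLL\oplus(\lR/2)[1]\oplus(\LR/(\lR,2))[-2].
\]
As spectra, $\lR/2\simeq\bigoplus_{k\geq0}\HZ/2[4k]$ and $\LR/(\lR,2)\simeq\bigoplus_{k<0}\HZ/2[4k]$.
\end{Thm}

\begin{proof}
Consider the square of $\lR$-modules
\[
\begin{tikzcd}
\tau_{\geq-2}\Lq\ar[r]\ar[d]&\tau_{\geq-2}\Lgs\ar[d]\\
\Lq\ar[r]&\Lgs.
\end{tikzcd}
\]
By Theorem~\ref{genuine} it induces an equivalence on vertical cofibres, so it is a pushout. The same theorem identifies its upper map with $\tau_{\geq-2}$ of the symmetrisation $\Lq\to\Ls$.

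Under the splittings of Corollary~\ref{splitting} the symmetrisation is the matrix $\left(\begin{smallmatrix}8&0\\0&0\end{smallmatrix}\right)$. Indeed, it takes the generator $E_8$ of the free summand to $8$, and it is null on the other summand by \eqref{moore}, since $\Ls_{-2}=\Ls_{-1}=0$. Hence $\Lgs$ is the sum of the pushouts of the three rows
\[
\begin{tikzcd}[row sep=tiny]
\LR&\lR\ar[l]\ar[r,"8"]&\lR\\
0&0\ar[l]\ar[r]&{(\lR/2)[1]}\\
{(\LR/2)[-2]}&{(\lR/2)[-2]}\ar[l]\ar[r]&0.
\end{tikzcd}
\]
The last two rows give the last two summands in the statement. The pushout $Y$ of the first row sits in a map of cofibre sequences
\[
\begin{tikzcd}
\LR\ar[r]\ar[d,equal]&Y\ar[r]\ar[d]&\lR/8\ar[d]\\
\LR\ar[r,"8"]&\LR\ar[r]&\LR/8.
\end{tikzcd}
\]
The right hand square is therefore cartesian, so $Y\simeq\LLL$.

Finally, $\lR/2\simeq\tau_{\geq0}(\LR/2)$ and $\LR/(\lR,2)\simeq\tau_{<0}(\LR/2)$, so their underlying spectra can be read off from Corollary~\ref{splitting}.
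\end{proof}

\begin{thebibliography}{CDH$^+$IV}

\bibitem[And69]{And} D.~W.~Anderson, \emph{Universal coefficient theorems for K-theory}, mimeographed notes, 1969.

\bibitem[AB19]{AB} O.~Antol\'in-Camarena and T.~Barthel, \emph{A simple universal property of Thom ring spectra}, J. Topol. \textbf{12} (2019), 56--78.

\bibitem[CDH$^+$I]{CDHI} B.~Calm\`es, E.~Dotto, Y.~Harpaz, F.~Hebestreit, M.~Land, K.~Moi, D.~Nardin, T.~Nikolaus and W.~Steimle, \emph{Hermitian K-theory for stable $\infty$-categories I: Foundations}, arXiv:2009.07223.

\bibitem[CDH$^+$II]{CDHII} \bysame, \emph{Hermitian K-theory for stable $\infty$-categories II: Cobordism categories and additivity}, arXiv:2009.07224.

\bibitem[CDH$^+$III]{CDHIII} \bysame, \emph{Hermitian K-theory for stable $\infty$-categories III: Grothendieck--Witt groups of rings}, arXiv:2009.07225.

\bibitem[CDH$^+$IV]{CDHIV} \bysame, \emph{Hermitian K-theory for stable $\infty$-categories IV: Karoubi--Grothendieck--Witt theory}, arXiv:2611.13248.

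\bibitem[CS99]{CS} J.~H.~Conway and N.~J.~A.~Sloane, \emph{Sphere packings, lattices and groups}, third edition, Springer, 1999.

\bibitem[HLN21]{HLN} F.~Hebestreit, M.~Land and T.~Nikolaus, \emph{On the homotopy type of L-spectra of the integers}, J. Topol. \textbf{14} (2021), 183--214; arXiv:2004.06889.

\bibitem[LM13]{LM} G.~Laures and J.~E.~McClure, \emph{Commutativity properties of Quinn spectra}, arXiv:1304.4759.

\bibitem[Lur11]{Lur} J.~Lurie, \emph{Algebraic L-theory and surgery}, lecture notes, Harvard University, 2011.

\bibitem[Lur12]{DAG} \bysame, \emph{Derived algebraic geometry XIV: Representability theorems}, 2012.

\bibitem[Lur17]{HA} \bysame, \emph{Higher algebra}, 2017.

\bibitem[Mah79]{Mah} M.~Mahowald, \emph{Ring spectra which are Thom complexes}, Duke Math. J. \textbf{46} (1979), 549--559.

\bibitem[MS74]{MS} J.~W.~Morgan and D.~P.~Sullivan, \emph{The transversality characteristic class and linking cycles in surgery theory}, Ann. of Math. \textbf{99} (1974), 463--544.

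\bibitem[Ran81]{Ran} A.~Ranicki, \emph{Exact sequences in the algebraic theory of surgery}, Mathematical Notes 26, Princeton University Press, 1981.

\bibitem[TW79]{TW} L.~Taylor and B.~Williams, \emph{Surgery spaces: formulae and structure}, Algebraic topology, Waterloo 1978, Lecture Notes in Math. 741, Springer, 1979, 170--195.

\end{thebibliography}

\end{document}
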